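\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Lu}{{\mathcal L}^1}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\SBV}{{\rm SBV}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Pw}{\mathcal P}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
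\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Cohesive fracture in 1D: quasi-static evolution\\ without an irreversibility threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonacini, Conti and Iurlano constructed quasi-static evolutions for a cohesive bar on an elastic foundation, with free crack sites. They assumed that openings below a positive threshold leave no memory, and that the cohesive energy behaves like $\ell s-\tilde\ell s^p$ at the origin, with $1<p<2$. We remove the threshold, and show that for their class of energies existence can then fail for every $p>2$. For a class of concave energies that contains the standard cohesive laws, and for loads that are Lipschitz in space, we prove existence for every $p\neq3$. The exception is genuine: for the energy $\tanh s$ there are affine loads that admit no evolution.
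\end{abstract}

\tableofcontents

\section{Introduction}

In the variational theory of fracture of Francfort and Marigo \cite{FraMar,BFM}, cracks are selected by minimizing the sum of an elastic and a surface energy,
\begin{equation}\label{intro1}
\int_\Omega|\nabla u|^2\de x+\int_{J_u}g_0(|[u]|)\de\mathcal H^{n-1}.
\end{equation}
For brittle materials $g_0$ is constant. In the cohesive theory of Barenblatt \cite{Bar} it vanishes at the origin and has there a finite slope $\ell$, the strength of the material. A \emph{quasi-static evolution} is a time-dependent state with three properties:
\begin{enumerate}
\item (\emph{irreversibility}) the variable that records the past fracture is nondecreasing;
\item (\emph{static equilibrium}) the displacement minimizes the energy at each time;
\item (\emph{energy balance}) the energy changes only through the work of the loads.
\end{enumerate}

For brittle materials the existence of such evolutions is classical \cite{DMToa,FraLar,DMFraToa}. For cohesive materials most results prescribe the crack path, see for instance \cite{DMZan,CagToa,CriLazOrl,NegSca}. We know of two existence theorems in which the crack is free, and both rely on a threshold. Bonacini, Conti and Iurlano \cite{BCI} treat Barenblatt energies in dimension one, assuming that openings smaller than a fixed $\bar s>0$ are completely reversible. Crismale and Friedrich \cite{CriFri} recently treated arbitrary dimensions, assuming an activation energy $g_0(0^+)>0$. In this paper we study, in dimension one, the case in which there is no threshold of either kind.

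\medskip
We work with the model of \cite{BCI}. The bar $(0,1)$ is subject to a boundary displacement $b(t)$ and is attached to a foundation with displacement $w(t)$. Its energy is the relaxation of
\begin{equation}\label{intro2}
\int_0^1|u'|^2\de x+\sum_x g(|[u](x)|,s(x))+\gamma\int_0^1|u-w(t)|^2\de x .
\end{equation}
Here $s(x)$ is the memory of the largest past opening at $x$, and $g(\cdot,0)=g_0$. The main result of \cite{BCI} gives an evolution when $\bar s>0$ and $g_0(s)=\ell s-\tilde\ell s^p+o(s^p)$ with $1<p<2$. That paper introduces the threshold as a technical device, and suggests that the range of $p$ can be enlarged \cite[Remark~2.1]{BCI}. Linear and exponential softening have $p=2$ and are not covered by it. Our results are the following.
\begin{itemize}
\item \emph{Positive threshold.} If $\bar s>0$, no expansion of $g_0$ is needed (Theorem~\ref{thm:evolution}).
\item \emph{General laws.} If $p<2$, the theorem of \cite{BCI} holds with $\bar s=0$ (Theorem~\ref{thm:evolution}). For every $p>2$ the corresponding statement is false (Theorem~\ref{thm:nonex}).
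\item \emph{Regular laws.} These are concave in loading and convex in unloading, with the nondegeneracy specified in Section~\ref{sect:setting}. They include the unloading rule of \cite{DMZan} and linear unloading. With $\bar s=0$, an evolution exists for $p=2$ and all the loads allowed in \cite{BCI}, and for every $p\ne3$ if $w\in\AC([0,T];W^{1,\infty}(0,1))$ (Theorem~\ref{thm:evolution}). For $p=3$ existence fails, already for $g(s,s')=\tanh(s\vee s')$ and affine loads (Theorem~\ref{thm:nonex}).
\end{itemize}
We also show that $p\le3$ is the exact range in which minimizers are guaranteed to have no Cantor part (Propositions~\ref{prop:nocantor} and~\ref{prop:cantor}). Our results leave two questions open: the case $p=2$ for laws that are not regular, and whether spatial regularity of $w$ is needed for regular laws with $p>2$.

\medskip
The role of the exponent can be explained informally. For $p<2$ a crack can only nucleate with a definite size, so the model generates its own threshold; this case is simple. For $p\ge2$ cracks can grow gradually from zero, and time-discrete evolutions might degenerate in two ways. Two cracks might converge to the same point, or many tiny cracks might converge to a diffuse memory, which \eqref{intro2} cannot represent. A crack of opening $a$ lowers the strength by about $a^{p-1}$, while for Lipschitz loads the stress varies by about $a^2$ within distance $a$ of its maximum. For $p<3$ the first effect dominates and keeps the growth at existing cracks. For $p>3$ the second dominates and small cracks do not form. For $p=3$ the maximum of the stress can travel along the bar, forcing fracture but abandoning each crack before it has grown.

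The main work is in the range $2\le p<3$. We show that neighbouring cracks can all grow only if the stress gradient oscillates in time. A recursion on a binary tree then shows that the same oscillation cannot serve many groups of cracks.

Several ingredients come from earlier work. The time discretization and the merging of nearby jumps through strict subadditivity are those of \cite{BCI}. The treatment of the power of the loads follows \cite{DMFraToa}, as in \cite{BCI}. The accumulation of two cracks onto one is identified as an obstruction to stability in \cite{CriFri}. The idea of concentrating a diffuse strain into a jump is used in \cite{BDG} for $\gamma=0$ and in \cite{BCI} for $p<2$. Related static results, for total variation type energies with $p=2$ and continuous data, are in \cite{GKKOS}. Nonconcave energies as a source of micro-cracks were studied in \cite{DPT}.

\medskip\noindent\textbf{Structure of the paper.}
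Section~\ref{sect:setting} contains the assumptions. In Section~\ref{sect:discrete} we study the time-discrete problem and state the two estimates that replace the threshold. The existence theorem is deduced from them in Section~\ref{sect:limit}. The counterexamples are in Section~\ref{sect:counter}. The proof of the two estimates for regular laws is postponed to Section~\ref{sect:proofs}.

\medskip\noindent\textbf{Notation.}
For $u\in\BV(0,1)$ we write $Du=u'\Lu+D^cu+\sum_x[u](x)\delta_x$, see \cite{AFP}. The mean of $f$ on an interval $I$ is $(f)_I$. The letters $c,C$ denote positive constants, and $\omega$ denotes a nondecreasing function with $\omega(0^+)=0$. They may change from line to line, and never depend on the time step.

\section{Evolution without threshold: setting and assumptions}\label{sect:setting}

Let $g:[0,\infty)^2\to[0,1]$ and $g_0:=g(\cdot,0)$. We always assume that $g$ is a \emph{cohesive law}, that is:
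\begin{itemize}
\item[(G1)] $g$ is continuous and nondecreasing in each variable, $g(s,s')=g_0(s)$ for $s\ge s'$, and $g_0(s)\to1$ as $s\to\infty$;
\item[(G2)] $g_0(s)/s\to\ell\in(0,\infty)$ as $s\to0^+$;
\item[(G3)] $g(s_1+s_2,s')\le g_0(s_1)+g(s_2,s')$, with strict inequality if $s_1>0$ and $s_2\vee s'>0$.
\end{itemize}
It follows that
\begin{equation}\label{gbounds}
g_0(s)\le\ell s,\qquad g_0(s)\le g(s,s')\le g_0(s)+\ell s' .
\end{equation}
By compactness, for $0<a<A$ there is $c>0$ such that
\begin{equation}\label{gstrict}
g(s_1+s_2,s')\le g_0(s_1)+g(s_2,s')-c\qquad\text{if } s_1\in[a,A]\text{ and } s_2\vee s'\in[a,A].
\end{equation}
We set $K(s):=\ell s-g_0(s)$. The hypotheses of \cite{BCI} are (G1)--(G3) together with
\begin{equation}\label{expansion}
K(s)=\tilde\ell s^p+o(s^p)\qquad\text{as }s\to0^+
\end{equation}
for some $\tilde\ell>0$ and $1<p<2$.

Let $\partial^\pm g$ be the one-sided derivatives in the first variable. We say that $g$ is \emph{regular of order} $p>1$ if there are $\tilde\ell,s_*,c_*>0$ and $\ell_*\in(0,\ell)$ such that:
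\begin{itemize}
\item[(R1)] $g_0\in C^1([0,\infty))\cap C^2((0,s_*))$ is concave, and $g_0''(s)/s^{p-2}\to-p(p-1)\tilde\ell$ as $s\to0^+$;
\item[(R2)] $g(\cdot,s')$ is convex on $[0,s']$ for every $s'>0$;
\item[(R3)] if $0\le s_1<s_2\le s'\le s_*$ and $\partial^+g(s_1,s')\ge\ell_*$, then $\partial^-g(s_2,s')-\partial^+g(s_1,s')\ge c_*(s_2-s_1)/s'$.
\end{itemize}
Condition (R1) implies \eqref{expansion}. Condition (R3) is a lower bound on the stiffness of small cracks at stresses close to $\ell$.

\begin{remark}\label{rmk:examples}
Let $g_0$ satisfy {\rm(G2)} and {\rm(R1)} and tend to $1$ at infinity, and let $\vartheta\in[0,1]$. Set $g(s,s'):=g_0(s)$ for $s\geq s'$ and
\[
g(s,s'):=g_0(s')-\vartheta\, g_0'(s')\,\frac{(s')^2-s^2}{2s'}\qquad\text{for }s<s' .
\]
This is a regular law. Indeed, {\rm(R2)} and {\rm(R3)} are clear. Monotonicity in $s'$ holds because $g_0'$ is nonincreasing and the fraction has $s'$-derivative at most $1$. Condition {\rm(G3)} follows from $\partial^+g(s,s')\le g_0'(s\vee s')$. For $\vartheta=0$ we get the law $g_0(s\vee s')$ of \cite{DMZan}, and for $\vartheta=1$ linear unloading as in \cite{OrtPan,NegSca}.
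\end{remark}

We fix $T>0$, $\gamma\ge0$, a threshold $\bar s\ge0$, and loads
\[
b=(b(\cdot,0),b(\cdot,1))\in\AC([0,T];\R^2),\qquad w\in\AC([0,T];L^\infty(0,1)).
\]
We extend $b(t)$ affinely to $[0,1]$, take the derivative $\dot w$ in $L^2(0,1)$, and let $M:=\sup_t\max\{\|b(t)\|_\infty,\|w(t)\|_\infty\}$. At time $t$ the boundary jumps are $[u](0):=u(0^+)-b(t,0)$ and $[u](1):=b(t,1)-u(1^-)$.

A \emph{memory} is a map $s:[0,1]\to[0,\infty)$ whose crack set $\Gamma=\{s>0\}$ is at most countable. As in \cite{BCI}, the energy of $u\in\BV(0,1)$ is
\begin{equation}\label{defE}
E(t,u,s):=\int_0^1h(u')\de x+\sum_{x\in[0,1]}g(|[u](x)|,s(x))+\ell|D^cu|(0,1)+\gamma\int_0^1|u-w(t)|^2\de x,
\end{equation}
where $h(\xi):=\min_{e\in\R}(e^2+\ell|\xi-e|)$. Thus $h(\xi)=\xi^2$ for $|\xi|\le\ell/2$, and $h(\xi)=\ell|\xi|-\ell^2/4$ otherwise. The power of the loads is
\[
\Pw(t,u):=\int_0^1\Bigl(h'(u')\,\dot b(t)'+2\gamma(u-w(t))(\dot b(t)-\dot w(t))\Bigr)\de x .
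\]

\begin{definition}\label{def:evolution}
A \emph{quasi-static evolution with threshold $\bar s$} is a map $t\mapsto(u(t),s(t))$ on $[0,T]$ such that, for every $t$:
\begin{enumerate}
\item $u(t)\in\BV(0,1)$, $\|u(t)\|_\infty\le M$, $s(t)$ is a memory with values in $\{0\}\cup[\bar s,2M]$, and $\E(t):=E(t,u(t),s(t))<\infty$;
\item (irreversibility) $s(t')\le s(t)$ for $t'\le t$;
\item $u(0)$ minimizes $E(0,\cdot,0)$, and $s(0)=|[u(0)]|\chi_{\{|[u(0)]|>\bar s\}}$;
\item $|[u(t)]|\le s(t)\vee\bar s$ on $[0,1]$;
\item (static equilibrium) $u(t)$ minimizes $E(t,\cdot,s(t))$ in $\BV(0,1)$;
\item (energy balance) $\E(t)=\E(0)+\int_0^t\Pw(r,u(r))\de r$.
\end{enumerate}
\end{definition}

If $\bar s>0$, then $g(0,\bar s)>0$ by (G3). The crack sets are then finite, and these are the conclusions of \cite[Theorem~4.1]{BCI}. If $\bar s=0$, every opening is remembered.

\section{Evolution without threshold: the time-discrete problem}\label{sect:discrete}

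\subsection{Properties of minimizers}

We call $(u,s)$ \emph{stable} at time $t$ if $u$ minimizes $E(t,\cdot,s)$, the minimum is finite, and $\|u\|_\infty\le M$.

\begin{lemma}\label{lem:lsc}
The functional $E(t,\cdot,s)$ is sequentially weakly* lower semicontinuous in $\BV(0,1)$. If $\sum_xs(x)<\infty$, there is $u$ such that $(u,s)$ is stable at time $t$.
\end{lemma}

\begin{proof}
We recall the argument of \cite[Theorem~5.1]{BCI}, which does not use \eqref{expansion}. Extend all functions by the boundary values to a larger interval. For $s=0$, lower semicontinuity is given by \cite[Theorem~5.2]{AFP}: $h$ is convex, $g_0(|\cdot|)$ is continuous and subadditive, and the slope of $h$ at infinity equals that of $g_0$ at zero. For general $s$, let $u_n\to u$ weakly*, let $F\subset\Gamma$ be finite, and pass to a subsequence along which the jumps on $F$ converge. Subtract these jumps, apply the case $s=0$ to what remains, and recombine with (G3). This gives $E(t,u,s\chi_F)\le\liminf_nE(t,u_n,s)$, and we let $F$ increase to $\Gamma$.

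Truncation at $\pm M$ does not increase the energy. Since $g_0(r)\geq cr$ on $[0,2M]$, the energy of a truncated function controls its total variation. The direct method applies.
\end{proof}

To $u$ we associate the \emph{stress} and the \emph{inelastic strain},
\[
\sigma:=h'(u'),\qquad \mu:=\sum_{x\in[0,1]}[u](x)\delta_x+\nu,\qquad \nu:=\Bigl(u'-\frac\sigma2\Bigr)\Lu+D^cu .
\]
Notice that $|\sigma|\le\ell$. For a finite measure $\lambda$ on $[0,1]$ with nonatomic part $\lambda^d$ we set
\[
S(\lambda,s):=\sum_xg(|\lambda(\{x\})|,s(x))+\ell|\lambda^d|([0,1])\ \ge\ g_0\bigl(|\lambda|([0,1])\bigr).
\]
Then $E(t,u,s)=\int_0^1(\sigma^2/4+\gamma|u-w(t)|^2)\de x+S(\mu,s)$.

\begin{lemma}\label{lem:stress}
Let $(u,s)$ be stable at time $t$.
\begin{enumerate}
\item $\sigma'=2\gamma(u-w(t))$. In particular $\sigma$ is Lipschitz with constant $L:=4\gamma M$.
\item For every finite measure $\lambda$ on $[0,1]$, with $m:=\lambda([0,1])$ and $\psi(x):=\lambda([0,x])-mx$,
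\begin{equation}\label{master}
\int\sigma\de\lambda\le S(\mu+\lambda,s)-S(\mu,s)+m^2+\gamma\int_0^1\psi^2\de x .
\end{equation}
\item $\sigma[u]\ge0$ everywhere, and $\sigma=\pm\ell$ holds $\nu^\pm$-almost everywhere.
\item Let $I\subset[0,1]$ be an interval, $y\in I$, $A\subset I\setminus\{y\}$ a Borel set, and $m_A:=|\mu|(A)$. Then
\begin{equation}\label{merge}
S(\mu\mres A,0)+g(|[u](y)|,s(y))\le g(|[u](y)|+m_A,s(y))+\ell\sum_{x\in A}s(x)+(Lm_A+\gamma m_A^2)|I| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from smooth variations. For (ii) we compare $u$ with $u+\psi$, choosing $e=\sigma/2-m$ in the definition of $h$. By (i),
\[
0\le S(\mu+\lambda,s)-S(\mu,s)+m^2-m\int_0^1\sigma\de x+\int_0^1(\sigma'\psi+\gamma\psi^2)\de x ,
\]
and $\int_0^1\sigma'\psi\de x=m\int_0^1\sigma\de x-\int\sigma\de\lambda$. For (iii) take $\lambda=-\e[u](x)\delta_x$ or $\lambda=-\e\nu$, and let $\e\to0^+$. For (iv) take $\lambda=\mu(A)\delta_y-\mu\mres A$ and use \eqref{gbounds}. Here $m=0$, $|\psi|\le m_A\chi_I$ almost everywhere, and $|\int\sigma\de\lambda|\le L|I|m_A$.
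\end{proof}

For $\gamma>0$ we use on $H^1(0,1)$ the scalar product $\langle\zeta_1,\zeta_2\rangle:=\int_0^1(\frac1{2\gamma}\zeta_1'\zeta_2'+\frac12\zeta_1\zeta_2)\de x$, with norm $\|\cdot\|$. Integrating $u\zeta'$ by parts and using (i), we find
\begin{equation}\label{weak}
\langle\sigma,\zeta\rangle+\int\zeta\de\mu=b(t,1)\zeta(1)-b(t,0)\zeta(0)-\int_0^1w(t)\zeta'\de x\qquad\text{for all }\zeta\in H^1(0,1).
\end{equation}

\begin{proposition}\label{prop:nocantor}
Let $(u,s)$ be stable, and assume that $K(r)\ge c_0r^p$ for small $r$, with $c_0>0$ and $p>1$. If $p>2$, then for all sufficiently short intervals $I$
\begin{equation}\label{density}
\nu^\pm(I)^{p-2}\le\gamma|I|/c_0 .
\end{equation}
If $p\le3$, then $u\in\SBV(0,1)$. If $p<3$, then $\nu=0$, so that also $|u'|\le\ell/2$.
\end{proposition}

\begin{proof}
By increasing $p$ we may assume $p>2$. Let $m:=\nu^+(I)>0$, and choose $y\in I$ with $\sigma(y)=\ell$. For $\lambda=m\delta_y-\nu^+\mres I$, inequality \eqref{master} and (G3) give $0\le-K(m)+\gamma|I|m^2$. Since $\nu$ has no atoms, $m$ is small if $|I|$ is small, and \eqref{density} follows. The proof for $\nu^-$ is the same. Hence $|\nu|(I)\le C|I|$ if $p=3$, and $|\nu|(I)=o(|I|)$ uniformly if $p<3$.
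\end{proof}

\subsection{The incremental scheme}

Let $t^n_k:=kT/n$ and $s^n_{-1}:=0$. For $k=0,\dots,n$ we choose $u^n_k$ such that $(u^n_k,s^n_{k-1})$ is stable at time $t^n_k$, with $u_0^n=u_0$ independent of $n$, and we set
\[
s^n_k:=s^n_{k-1}\vee\bigl(|[u^n_k]|\chi_{\{|[u^n_k]|>\bar s\}}\bigr).
\]
We omit $n$ when it is fixed, and write $\hat s:=s^n_n$ for the final memory. By (G1), if $s_{k-1}\le s\le s_k$, then
\begin{equation}\label{intermediate}
E(t_k,u_k,s)=E(t_k,u_k,s_{k-1}),\qquad\text{and $(u_k,s)$ is stable at time $t_k$.}
\end{equation}

We consider the following five cases.
\begin{itemize}
\item[(A)] $\bar s>0$ or $\gamma=0$.
\item[(B)] $\bar s=0$, and $K(m)>(1+\gamma)m^2$ for some $m>0$. This holds if \eqref{expansion} holds with $p<2$.
\item[(C)] $\bar s=0$, and $g$ is regular of order $p=2$.
\item[(D)] $\bar s=0$, $g$ is regular of order $p\in(2,3)$, and $w\in\AC([0,T];\BV(0,1))$.
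\item[(E)] $\bar s=0$, $g$ is regular of order $p>3$, and the functions $w(t)$ are uniformly Lipschitz.
\end{itemize}

\begin{proposition}\label{prop:key}
In each of the cases {\rm(A)--(E)} the following hold, uniformly in $n$:
\begin{enumerate}
\item for every $a>0$, distinct points of $\{\hat s\ge a\}$ are at distance at least $d(a)>0$;
\item $\sum_{\{\hat s<a\}}\hat s\le\omega(a)$.
\end{enumerate}
In the cases {\rm(A)}, {\rm(B)} and {\rm(E)} the number of points of $\{\hat s>0\}$ is bounded.
\end{proposition}

\begin{proof}[Proof in the cases {\rm(A)} and {\rm(B)}]
Let $x\ne y$ be crack points, where $x$ appears at step $k$ and $y$ no later. By \eqref{intermediate} we may apply \eqref{merge} with $A=\{x\}$ and with the memory that vanishes at $x$ and equals $s_k$ elsewhere. This gives
\begin{equation}\label{twocracks}
g_0(s_k(x))+g(|[u_k](y)|,s_k(y))\le g(|[u_k](y)|+s_k(x),s_k(y))+C\gamma|x-y| .
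\end{equation}
If $\gamma=0$ this contradicts (G3), so there is at most one crack. Otherwise, by \eqref{gstrict} and \eqref{twocracks}, it suffices to show that every crack appears with size at least some $a_0>0$. This is clear if $\bar s>0$.

In case (B), inequality \eqref{master} with $\lambda=\pm m\delta_x$ gives $|\sigma_k|\le\ell':=g_0(m)/m+(1+\gamma)m<\ell$. Let $s_{k-1}(x)=0$ and $j:=[u_k](x)\ne0$. Then \eqref{master} with $\lambda=-j\delta_x$ gives $g_0(|j|)\le\ell'|j|+(1+\gamma)j^2$. By (G2), $|j|$ is bounded away from zero.
\end{proof}

The cases (C), (D) and (E) are treated in Section~\ref{sect:proofs}.

\section{Evolution without threshold: the time-continuous limit}\label{sect:limit}

\begin{theorem}[Existence]\label{thm:evolution}
Let $g$, $b$ and $w$ be as in Section~\ref{sect:setting}. In each of the cases {\rm(A)--(E)} there is a quasi-static evolution with threshold $\bar s$, and $\sum_xs(T,x)<\infty$. In the cases {\rm(A)}, {\rm(B)} and {\rm(E)} its crack set is finite.
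\end{theorem}

\begin{corollary}\label{cor:evolution}
A quasi-static evolution with threshold $\bar s=0$ exists in each of the following situations:
\begin{enumerate}
\item $g$ satisfies the hypotheses of \cite{BCI}, that is, \eqref{expansion} holds with $1<p<2$;
\item $g$ is regular of order $2$;
\item $g$ is regular of any order $p\ne3$, and $w\in\AC([0,T];W^{1,\infty}(0,1))$.
\end{enumerate}
\end{corollary}

The laws derived in \cite{BCI} from phase-field models have $p=5/3$ and fall under (i). Whenever $p<3$, Proposition~\ref{prop:nocantor} shows that $u(t)$ also minimizes the unrelaxed energy \eqref{intro2}.

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
For $t\in[0,T]$ let $t_n$ be the last node $t^n_k\le t$. Set $u_n(t):=u^n_k$, $s_n(t):=s^n_k$ and $\E_n(t):=E(t_n,u_n(t),s_n(t))$. Adding the same affine function to the displacement and to the boundary datum does not change the jumps. Hence
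\begin{equation}\label{shift}
E(t',u+b(t')-b(t),s)=E(t,u,s)+\int_t^{t'}\Pw(r,u+b(r)-b(t))\de r .
\end{equation}
We test the minimality of $u_k$ with $u_{k-1}+b(t_k)-b(t_{k-1})$, use \eqref{intermediate}, and sum. Since $h'$ is bounded and Lipschitz,
\begin{equation}\label{discreteenergy}
\E_n(t')\le\E_n(t)+\int_t^{t'}\Pw(r,u_n(r))\de r+\e_n\qquad\text{for }t\le t',
\end{equation}
with $\e_n\to0$. The integrand is bounded by $C(|\dot b|+\|\dot w\|_{L^2})\in L^1(0,T)$. Thus $\E_n(t)$ and $\|u_n(t)\|_{\BV}$ are uniformly bounded.

\step{Step 1: compactness of the memory.}
Choose distinct points $x^1_n,x^2_n,\dots$ that cover $\{s_n(T)>0\}$, ordered so that $s_n(T,x^i_n)$ is nonincreasing in $i$. Let $\theta^i_n(t):=s_n(t,x^i_n)$. By Helly's theorem, along a subsequence $x^i_n\to x^i$ and $\theta^i_n(t)\to\theta^i(t)$ for all $i$ and $t$.

By Proposition~\ref{prop:key}, the tails $\sum_{i>N}\theta^i_n(T)$ tend to zero as $N\to\infty$, uniformly in $n$. By the same proposition, the points $x^i$ with $i\in\mathcal I:=\{i:\theta^i(T)>0\}$ are distinct. We set $s(t,x^i):=\theta^i(t)$ for $i\in\mathcal I$, and $s(t,x):=0$ elsewhere. Then $s$ is nondecreasing in time, takes values in $\{0\}\cup[\bar s,2M]$, and has the summability and finiteness properties in the statement. Moreover
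\begin{equation}\label{memconv}
\sum_xs_n(t,x)\delta_x\to\sum_xs(t,x)\delta_x\qquad\text{weakly* as measures on }[0,1].
\end{equation}

In the next two steps we fix $t$ and omit it from $u_n(t)$, $s_n(t)$ and $s(t)$. We let $u$ be the weak* limit of an arbitrary subsequence of $u_n$, not relabeled, and we write $\mu_n$ for the inelastic strain of $u_n$.

\step{Step 2: the limit jumps.}
We claim that $|[u](x)|\le s(x)\vee\bar s$ for every $x\in[0,1]$. Let $I_r:=[x-r,x+r]\cap[0,1]$. We may assume that $u_n\to u$ almost everywhere. We write $o(1)$ for quantities that vanish when first $n\to\infty$ and then $r\to0$ outside a null set. Then $\mu_n(I_r)=[u](x)+o(1)$, and $\sum_{I_r}s_n=s(x)+o(1)$ by \eqref{memconv}.

Suppose that $s(x)>0$, say $x=x^i$ with $i\in\mathcal I$. We apply \eqref{merge} with $y=x^i_n$ and $A=I_r\setminus\{y\}$. Since $\sum_As_n=o(1)$, inequality \eqref{gstrict} forces $|\mu_n|(A)=o(1)$. Hence $[u_n](x^i_n)\to[u](x)$, and $|[u](x)|\le s(x)$.

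Suppose that $s(x)=0$ and $|[u](x)|>\bar s+3\eta$ for some $\eta>0$. The atoms of $|\mu_n|$ in $I_r$ have mass at most $\bar s+o(1)$. Cut $I_r$ right after the first point at which the cumulated mass of $|\mu_n|$ reaches $\eta$. For small $r$ and large $n$ the two pieces have masses $m_1,m_2\ge\eta$. We apply \eqref{merge} with a point $y$ where $s_n(y)=[u_n](y)=0$, and with $A=I_r\setminus\{y\}$. This gives $g_0(m_1)+g_0(m_2)\le g_0(m_1+m_2)+o(1)$, contradicting \eqref{gstrict}.

\step{Step 3: static equilibrium and convergence of the power.}
Let $F\subset\mathcal I$ be finite, and let $v\in\BV(0,1)$ with $\|v\|_\infty\le M$. Define $v_n$ by adding to $v+b(t_n)-b(t)$ the primitive of $\sum_{i\in F}[v](x^i)(\delta_{x^i_n}-\delta_{x^i})$. This moves the jump at $x^i$ to $x^i_n$. By (G3), \eqref{gbounds} and the continuity of $g$,
\[
E(t_n,v_n,s_n)\le E(t,v,s)+\ell\sum_{i\notin F}\theta^i_n(t)+\e_n(F),
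\]
where $\e_n(F)\to0$ independently of $v$. Hence $\limsup_n\E_n(t)\le\min E(t,\cdot,s)$.

We apply the same construction in the opposite direction to $u_n$, letting $F=F_n$ exhaust $\mathcal I$ slowly enough. We obtain functions $\tilde u_n\to u$ weakly* in $\BV$, with $\tilde u_n'-u_n'\to0$ uniformly and $\limsup_n(E(t,\tilde u_n,s)-\E_n(t))\le0$. By Lemma~\ref{lem:lsc}, $(u,s)$ is stable and
\begin{equation}\label{energyconv}
\lim_n\E_n(t)=\lim_nE(t,\tilde u_n,s)=E(t,u,s)=\min E(t,\cdot,s)=:\E(t).
\end{equation}
The limit does not depend on the subsequence, so $\E_n(t)\to\E(t)$ along the whole sequence of Step~1.

For $\delta\in\R$ we apply Lemma~\ref{lem:lsc} to $\tilde u_n+\delta x$, with data $b(t)+\delta x$ and $w(t)+\delta x$, and subtract \eqref{energyconv}. Since $0\le h''\le2$,
\[
\delta\int_0^1h'(u')\de x\le\int_0^1\bigl(h(u'+\delta)-h(u')\bigr)\de x\le\liminf_n\,\delta\int_0^1h'(u_n')\de x+\delta^2 .
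\]
Dividing by $\delta$ and letting $\delta\to0^\pm$ we get $\int_0^1 h'(u_n')\de x\to\int_0^1 h'(u')\de x$. Therefore $\Pw(t,u_n)\to\Pw(t,u)$ whenever the loads are differentiable at $t$.

\step{Step 4: energy balance.}
Let $\Theta(t):=\limsup_n\Pw(t,u_n(t))$, which is integrable. Define $u(t)$ as a weak* limit of $u_n(t)$ along a subsequence that realizes this upper limit, or along any convergent subsequence if $\Theta(t)$ is not defined. Then $\Pw(t,u(t))=\Theta(t)$ almost everywhere. Conditions (i)--(v) of Definition~\ref{def:evolution} hold; for (iii) we use $u_n(0)=u_0$ and \eqref{memconv}.

Let $t<t'$. We test the stability at time $t$ with $u(t')+b(t)-b(t')$, and use $s(t)\le s(t')$ and \eqref{shift}. Together with \eqref{discreteenergy} and Fatou's lemma this gives
\[
\int_t^{t'}\Pw(r,u(t')+b(r)-b(t'))\de r\le\E(t')-\E(t)\le\int_t^{t'}\Theta(r)\de r .
\]
Thus $\E$ is absolutely continuous. Dividing by $t'-t$ and letting $t\uparrow t'$, we find $\dot\E(t')=\Pw(t',u(t'))$ for almost every $t'$.
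\end{proof}

\section{Optimality of the exponents}\label{sect:counter}

The next theorem excludes all evolutions in the sense of Definition~\ref{def:evolution}, whether or not they are limits of time-discrete ones.

\begin{theorem}[Non-existence]\label{thm:nonex}
Let $\ell=1$, $\gamma=1/100$ and $g(s,s')=g_0(s\vee s')$. In the following situations there is no quasi-static evolution with threshold $\bar s=0$, on any interval $[0,T]$.
\begin{enumerate}
\item $g_0=\tanh$, so that $g$ is regular of order $3$, and
\[
w(t,x)=x-\tfrac12,\qquad b(t)=(t-\beta,t+\beta),\qquad\beta=\tfrac12-5\sinh\tfrac1{20}.
\]
\item For any $p\ge2$: a suitable $g_0$ such that $g$ is a cohesive law and $cs^p\le K(s)\le Cs^p$ for small $s$, a suitable continuous $w$ independent of time, and a suitable affine $b$. If $p>2$, then \eqref{expansion} holds. If $p<3$, one can take $w(x)=x-\frac12$.
\end{enumerate}
\end{theorem}

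Together with case (B), part (ii) shows that a lower bound $K(s)\ge cs^p$ near the origin guarantees existence for all cohesive laws and all loads if and only if $p<2$.

\begin{proof}
We write $\kappa:=K'=1-g_0'$. In both cases $\kappa$ will be $1$-Lipschitz. In case (i), $\kappa=\tanh^2$.

\step{Step 1: the law in {\rm(ii)}.}
Let $Z:=\{10^{-i}:i\ge2\}$ and $\kappa:=\min\{\kappa_0,\dist(\cdot,Z)\}$. Here $\kappa_0$ is strictly increasing and $1$-Lipschitz, tends to $1$ at infinity, and equals $s^{p-1}/4$ on $[0,\frac1{10}]$. Notice that $\kappa=\kappa_0$ on $[\frac1{20},\infty)$. We choose $\kappa_0$ on $(\frac1{10},\infty)$ so that $\int_0^\infty(1-\kappa)\de s=1$. This is possible because the steepest continuation gives an integral at most $\frac1{10}+\frac12$. Then $g_0(s):=\int_0^s(1-\kappa)\de r$ satisfies (G1) and (G2).

For (G3) it suffices to show that $\int_s^{s+r}\kappa>K(r)$ for $0<r\le s$. This is clear if $s\ge\frac1{20}$. Otherwise, at most one point $z\in Z$ lies in $[s/2,3s]$, and $\kappa\ge\min\{\kappa_0(r),|\cdot-z|\}$ on $[s,s+r]$; the second entry is omitted if there is no such point. Therefore
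\[
\int_s^{s+r}\kappa\ge r\kappa_0(r)-\kappa_0(r)^2\ge\tfrac34r\kappa_0(r)>\tfrac1pr\kappa_0(r)\ge K(r).
\]
Taking $r=s$ we also get $K(s)\ge cs^p$ for small $s$. The function $\kappa_0-\kappa$ is supported in the intervals $(z/2,2z)$, $z\in Z$, and has integral $O(z^{2p-2})$ on each of them. Hence $K(s)=s^p/(4p)+O(s^{2p-2})$, which gives \eqref{expansion} for $p>2$.

\step{Step 2: the loads.}
In case (ii) let $w(x)=x-\frac12$ if $p<3$. If $p\ge3$, let $w$ be a Cantor function that increases from $-\frac12$ to $\frac12$ and is locally constant outside a compact set $\mathcal C$ with $\mathcal H^{1/(p-2)}(\mathcal C)=0$. Let $b(t)=(-\beta,\beta+t)$, with $\beta\in[0,\frac14]$ chosen below. Restrictions of evolutions are evolutions, so we may take $T\le\frac14$ as small as we wish.

Let $u^e(t)$ minimize $\int_0^1(|u'|^2+\gamma|u-w|^2)\de x$ in $H^1(0,1)$ with boundary values $b(t)$. Its stress $\sigma^e:=2(u^e)'$ solves \eqref{weak} with $\mu=0$. By truncation, $u^e(t)$ and all minimizers of $E(t,\cdot,s)$ are bounded by $\frac12$. Hence their stresses are Lipschitz with constant $2\gamma=0.02$.

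Since $\int_0^1\sigma^e(0)\de x=4\beta$, in case (ii) we can choose $\beta\in[0.245,0.25]$ so that $\max\sigma^e(0)=1$. In case (i), $\beta$ lies in the same interval and
\begin{equation}\label{sigmae}
\sigma^e(t,x)=2-\cosh\bigl(\sqrt\gamma(x-\tfrac12)\bigr)+t\,\varphi(x),\qquad
\varphi(x):=2\sqrt\gamma\,\frac{\sinh(\sqrt\gamma(x-\frac12))}{\cosh(\sqrt\gamma/2)} .
\end{equation}
Here again $\max\sigma^e(0)=1$, and $\gamma\le\varphi'\le2\gamma$.

Define $G\lambda\in H^1(0,1)$ by $\langle G\lambda,\zeta\rangle=\int\zeta\de\lambda$, so that \eqref{weak} reads $\sigma=\sigma^e-G\mu$. If $\lambda\ge0$ has mass $m$, then $G\lambda\ge0$, $\int_0^1G\lambda\de x=2m$, and $(G\lambda)'(x)=2\gamma\bigl(\frac12\int_0^xG\lambda-\lambda([0,x])\bigr)$. Hence
\begin{equation}\label{green}
|(G\lambda)'|\le2\gamma m,\qquad G\lambda\ge m,\qquad\|G\lambda\|^2\ge2m^2 .
\end{equation}
In both cases $\max\sigma^e(t)>1$ for $t>0$. In case (i) this follows from \eqref{sigmae}, and in case (ii) from $\dot\sigma^e=G\delta_1$.

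\step{Step 3: structure of an evolution.}
Assume that an evolution exists. Comparison with $u^e(0)$ gives $\E(0)\le\frac14+\gamma$, so $\E\le0.3$ for $T$ small. If $\sigma(t)\le0$ at some point, then $\sigma(t)\le0.02$ everywhere, and
\[
\mu(t)([0,1])=b(t,1)-b(t,0)-\tfrac12\int_0^1\sigma(t)\de x\ge0.48 .
\]
Since $g_0(s)\ge s-s^2/2$, this would give $\E(t)\ge g_0(0.48)>0.36$. Therefore $\sigma(t)>0$, and $\mu(t)\ge0$ by Lemma~\ref{lem:stress}(iii). As $g(\cdot,s')$ is constant on $[0,s']$, inequality \eqref{master} with $\lambda=\e\delta_x$ now gives
\[
[u(t)]=s(t),\qquad Q(t,x):=1-\kappa(s(t,x))-\sigma(t,x)\ge0 .
\]

We claim that $\nu(t)=0$. In case (i), \eqref{density} with $c_0=\frac14$ shows that $\nu(t)$ is absolutely continuous, with density $u'-\sigma/2\le4\gamma$. Almost everywhere on $\{\sigma=1\}$ we have $\sigma'=0$, hence $u=w$, hence $u'=1$, and the density equals $\frac12$. So this set is negligible, and $\nu(t)=0$.

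In case (ii) the claim follows from Proposition~\ref{prop:nocantor} if $p<3$. If $p\ge3$, then $\sigma''=2\gamma Du\ge\gamma\sigma>0$ on $(0,1)\setminus\mathcal C$, so $\sigma<1$ there. Thus $\nu(t)$ is concentrated on $\mathcal C$, and it vanishes by \eqref{density}.

We conclude that $\mu(t)=\sum_xs(t,x)\delta_x$. In particular $\mu$ is nondecreasing in time. Moreover $\mu(t)\ne0$ for $t>0$, because $\max\sigma^e(t)>1$.

\step{Step 4: continuity in time and flow rule.}
Let $\F(t,\mu):=\frac12\|\sigma^e(t)-G\mu\|^2+\sum_xg_0(\mu(\{x\}))$. By Lemma~\ref{lem:stress}(i) and \eqref{weak}, we have $\E(t)=\F(t,\mu(t))$ and $\Pw(t,u(t))=\langle\dot\sigma^e,\sigma(t)\rangle$.

Let $t_1<t_2$, and let $\lambda:=\mu(t_2)-\mu(t_1)\ge0$ have mass $m$. Since $\kappa$ is $1$-Lipschitz, \eqref{green} gives
\begin{equation}\label{convexity}
\F(t_1,\mu(t_2))-\F(t_1,\mu(t_1))\ge\int Q(t_1)\de\lambda+\tfrac12\|G\lambda\|^2-\tfrac12\sum_x\lambda(\{x\})^2\ge\int Q(t_1)\de\lambda+\tfrac12m^2 .
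\end{equation}
By the energy balance, the left-hand side equals $\int_{t_1}^{t_2}\int\dot\sigma^e\de(\mu(t_2)-\mu(r))\de r$, which is at most $C(t_2-t_1)m$. Hence
\[
m\le C(t_2-t_1),\qquad Q(t_1,x)\bigl(s(t_2,x)-s(t_1,x)\bigr)\le C(t_2-t_1)^2 .
\]
So $s(\cdot,x)$ and $Q(\cdot,x)$ are continuous, and
\begin{equation}\label{flow}
Q(t,x)=0\qquad\text{unless $s(\cdot,x)$ is constant near $t$.}
\end{equation}
The computation \eqref{convexity}, started from the zero measure, also gives $\F(0,\mu(0))\ge\F(0,0)+\frac12\mu(0)([0,1])^2$. By Definition~\ref{def:evolution}(iii) we have $\F(0,\mu(0))\le\F(0,0)$, so $s(0)=0$.

Fix a point $x$ with $a:=s(T,x)>0$. Then $a\le CT$.

\step{Step 5: contradiction in case {\rm(ii)}.}
Choose $z\in Z\cap(0,a)$, and let $t$ be the last time at which $s(t,x)=z$. By \eqref{flow} and $\kappa(z)=0$, the stress $\sigma(t)$ attains its maximum $1$ at $x$. If $x\in(0,1)$, this is impossible, since $\sigma'(t)$ jumps upwards by $2\gamma z$ at $x$. If $x=0$, it is impossible since $\sigma'(t,0^+)=2\gamma(b(t,0)+z+\frac12)>0$. If $x=1$, it is impossible since $\sigma'(t,1^-)=2\gamma(b(t,1)-z-\frac12)<0$.

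\step{Step 6: contradiction in case {\rm(i)}.}
Let $t_1$ be the last time at which $s(\cdot,x)=0$, and $t_2$ the first time at which $s(\cdot,x)=a$. Let $\lambda$ and $m\ge a$ be as in Step~4. By \eqref{flow},
\[
\sigma(t_1,x)=1,\qquad\sigma(t_2,x)=1-\kappa(a)\ge1-a^2 .
\]
The first identity gives $\sigma^e(t_1,x)\ge1$, so $|x-\frac12|\le4T$ by \eqref{sigmae}. In particular $x$ is an interior maximum point of $\sigma(t_1)$ at which $u(t_1)$ is continuous, and $\sigma'(t_1,x)=0$.

Since $\sigma''=2\gamma(Du-\Lu)\ge-2\gamma$, we have
\[
1\ge\sigma(t_2,x+a)\ge1-a^2+a\,\sigma'(t_2,x^+)-\gamma a^2,
\]
so that $\sigma'(t_2,x^+)\le2a$. We evaluate the identity $\sigma(t_2)-\sigma(t_1)=(t_2-t_1)\varphi-G\lambda$ and its right derivative at $x$. By \eqref{green},
\[
m\le a^2+CT(t_2-t_1),\qquad\gamma(t_2-t_1)\le2a+2\gamma m\le3m .
\]
Hence $m\le CTm$, with $C$ independent of $T$. This is false for $T$ small.
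\end{proof}

The range $p\le3$ in Proposition~\ref{prop:nocantor} is optimal as well.

\begin{proposition}\label{prop:cantor}
Let \eqref{expansion} hold with $p>3$. There are $\gamma$, $b$ and a continuous $w$ such that the unique minimizer of $E(0,\cdot,0)$ has a nonzero Cantor part.
\end{proposition}

\begin{proof}
Let $w(x):=\frac\ell2x+w_c(x)$, where $w_c$ is a nondecreasing Cantor function that is H\"older continuous with exponent $1/(p-2)<1$. Let $b:=(w(0),w(1))$, and let $u$ be a minimizer. The right-hand side of \eqref{weak} is $\int\zeta\de Dw$, and the choice $\zeta=\sigma\wedge0$ shows that $\sigma\ge0$. At a negative jump $\sigma$ would vanish, and by Lemma~\ref{lem:stress}(i) it would be negative on one side. Hence $u$ is nondecreasing, with values in $[w(0),w(1)]$. Since $h(\xi)\ge\ell\xi-\ell^2/4$,
\[
E(0,u,0)\ge E(0,w,0)-\sum_xK([u](x))+\gamma\int_0^1|u-w|^2\de x .
\]

The last integral equals the integral of $2|y-w(x)|$ over the region between the two graphs. Consider a jump of size $j$ at $x$. At least half of the levels $y$ that it spans satisfy $|y-w(x)|\ge j/4$. At each such level the region contains a horizontal segment of length $cj^{p-2}$ on which $|y-w|\ge j/8$. Different jumps span disjoint sets of levels, so
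\[
\int_0^1|u-w|^2\de x\ge c\sum_x[u](x)^p\ge c\sum_xK([u](x)),
\]
with $c$ independent of $\gamma$. For $\gamma$ large it follows that $u=w$.
\end{proof}

\section{Estimates on small cracks: proofs}\label{sect:proofs}

We prove Proposition~\ref{prop:key} in the cases (C), (D) and (E). Thus $g$ is regular, $\bar s=0$, and we may assume $\gamma>0$. The function $\kappa:=\ell-g_0'$ is continuous and nondecreasing, and $\kappa(s)/s^{p-1}\to p\tilde\ell$ as $s\to0^+$. We set
\[
\kappa_k:=\kappa\circ s_k,\qquad\hat\kappa:=\kappa\circ\hat s,\qquad Q_k:=\ell-|\sigma_k|-\kappa_k,\qquad\Delta_kf:=f_k-f_{k-1}.
\]
We say that $x$ \emph{grows} at step $k$ if $\Delta_ks(x)>0$. In this case $|[u_k](x)|=s_k(x)$.

Since $g(\cdot,s')\ge g_0$, with equality on $[s',\infty)$, condition (R2) gives
\begin{equation}\label{slope}
\partial^\pm g(s,s')\le\ell-\kappa(s\vee s').
\end{equation}
By \eqref{master} with $\lambda=\pm\e\delta_x$, the stress $\sigma_k(x)$ lies between the left and the right derivative of $g(|\cdot|,s_k(x))$ at $[u_k](x)$. The same holds with $s_{k-1}$ in place of $s_k$. We call this the \emph{crack condition}. It implies
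\begin{equation}\label{kkt}
Q_k\ge0\quad\text{on }[0,1],\qquad Q_k(x)=0\quad\text{if $x$ grows at step $k$.}
\end{equation}

\subsection{Shielding by a large crack, and the case \texorpdfstring{$p>3$}{p>3}}

\begin{lemma}\label{lem:shield}
For every $a>0$ there are $a_1\in(0,a)$ and $d_1\in(0,1)$ with the following property. If $0<|x-y|\le d_1$ and $\hat s(x),\hat s(y)\ge a$, then, possibly after exchanging $x$ and $y$, there is a step $k$ such that
\[
s_{k-1}(x)<a_1,\qquad s_k(x),\,s_k(y)\in[a_1,a).
\]
\end{lemma}

\begin{proof}
We first show that for each $a>0$ there is $\eta(a)\in(0,a)$ such that, if $|x-y|$ is small enough,
\begin{equation}\label{frozen}
s_k(y)\ge a\ \text{ and }\ s_{k-1}(x)\le\eta(a)\quad\Longrightarrow\quad x\text{ does not grow at step }k .
\end{equation}
If $x$ grows, then \eqref{kkt} gives $\kappa_k(x)\ge\kappa(a)-L|x-y|\ge\kappa(a)/2$. So $s_k(x)$ is bounded below in terms of $a$. We apply \eqref{merge} with $A=\{x\}$ and with the memory that equals $s_{k-1}$ at $x$ and $s_k$ elsewhere. By \eqref{gstrict} we get $c(a)\le\ell s_{k-1}(x)+C|x-y|$, which proves \eqref{frozen}.

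Let $a_2:=\eta(a)$ and $a_1:=\eta(a_2)$. Let $k$ be the first step at which both memories are at least $a_1$, and name the points so that $s_{k-1}(x)<a_1$. By \eqref{frozen}, $s_k(y)<a_2$. If $s_k(x)\ge a$, then by \eqref{frozen} the point $y$ would never grow again, contrary to $\hat s(y)\ge a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case {\rm(E)}]
Let $H\ge1$ bound the Lipschitz constants of the functions $w(t)$. Suppose that $x\in(0,1)$, $s_{k-1}(x)=0$, and $j:=[u_k](x)\ne0$ is small. By symmetry we may assume $j>0$ and $x\le\frac12$.

By (G3) and \eqref{master} with $\lambda=j(\delta_y-\delta_x)$, we have $\sigma_k(y)-\sigma_k(x)\le\gamma j|y-x|$. Letting $y\uparrow x$ gives $\sigma_k'(x^-)\ge-\gamma j$, and therefore $\sigma_k'(x^+)\ge\gamma j$. Since $\sigma_k(x)=\ell-\kappa(j)$, the stress is positive in a neighbourhood of $x$ of fixed size, and $u_k$ is nondecreasing there. Hence $\sigma_k'(y)\ge\gamma j-2\gamma H(y-x)$ for $x<y<x+j/(2H)$. Integrating and using $\sigma_k\le\ell$, we get
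\[
\kappa(j)\ge\frac{\gamma j^2}{4H}.
\]
As $p>3$, this forces $j\ge a_0$ for some $a_0>0$.

So $\sum_{\{\hat s<a\}}\hat s\le2a$ for $a\le a_0$. For such $a$ the conclusion of Lemma~\ref{lem:shield} cannot hold, because one of the two points is interior. This proves (i), (ii) and the bound on the number of cracks.
\end{proof}

\subsection{Variation in time of the stress}

From now on $2\le p<3$. In particular $\nu_k=0$, by Proposition~\ref{prop:nocantor}.

\begin{lemma}\label{lem:var}
We have $\sum_x\hat s(x)+\sum_x\hat\kappa(x)+\sum_{k=1}^n\|\Delta_k\sigma\|_\infty\le C$.
\end{lemma}

\begin{proof}
For $s\le s_*$, condition (R3) and \eqref{slope} give $\partial^+g(s/2,s)\le\max\{\ell_*,\ell-c_*/2\}$. By convexity $g_0(s)-g(0,s)\le(\ell-c)s$. Hence $g(0,s)\ge cs$ for small $s$, and by monotonicity on $[0,2M]$. The energy bound that follows from \eqref{discreteenergy} does not use Proposition~\ref{prop:key}, and it gives $\sum\hat s\le C$. Since $p\ge2$, we have $\kappa(s)\le Cs$, so $\sum\hat\kappa\le C$.

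Let $\eta_k:=\sup_x\Delta_k\kappa(x)$. We claim that $[u_k](x)\ge[u_{k-1}](x)$ wherever $\Delta_k\sigma(x)>\eta_k$. If $x$ does not grow, this follows from the crack condition and (R2). If $x$ grows with a positive jump, it is obvious. If $x$ grows with a negative jump, then $\sigma_k(x)=\kappa_k(x)-\ell$ and $\sigma_{k-1}(x)\ge\kappa_{k-1}(x)-\ell$, so $\Delta_k\sigma(x)\le\eta_k$.

We subtract the equations \eqref{weak} at the steps $k$ and $k-1$, with $\zeta:=(\Delta_k\sigma-\eta_k)_+$. By the claim,
\[
\|\zeta\|^2\le\langle\Delta_k\sigma,\zeta\rangle\le Cl_k\|\zeta\|,\qquad l_k:=|b(t_k)-b(t_{k-1})|+\|w(t_k)-w(t_{k-1})\|_\infty .
\]
The same argument applies with the opposite sign. Thus $\|\Delta_k\sigma\|_\infty\le\eta_k+Cl_k$. We conclude because $\sum_k\eta_k\le\sum\hat\kappa$.
\end{proof}

From now on $\e:=1/100$. By (R1) and $2\le p<3$, we can fix $a_*\in(0,s_*/3)$ such that
\begin{gather}
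\kappa'(r_2)\ge(1-\e)\kappa'(r_1)>0\quad\text{for }0<r_1\le r_2\le2a_*,\qquad\kappa(r)\le20\,\kappa(r/4)\quad\text{for }r\le a_*,\label{astar1}\\
\ell-2\kappa(a_*)\ge\ell_*,\qquad4\kappa(a_*)\le c_*,\qquad a_*\sup\nolimits_{(0,a_*]}\kappa'\le\e c_* .\label{astar2}
\end{gather}
The function $\kappa'$ is uniformly continuous on $(0,2a_*]$. We also fix $\rho\in(0,1)$ with $L\rho<\kappa(a_*)-\kappa(a_*/2)$.

We work in an arbitrary closed interval $J\subset[0,1]$ of length $\rho$. A step $k$ is \emph{active} if some point of $J$ grows at that step and $s_k\le a_*$ on $J$. By \eqref{kkt} and the choice of $\rho$, every step at which a point of $J$ grows to a value at most $a_*/2$ is active.

At an active step, $|\sigma_k|\ge\ell-2\kappa(a_*)\geq\ell_*$ on $J$. In particular $\sigma_k$ has constant sign there, and $Q_k\le c_*/2$. We apply (R3) with $s_1=|[u_k]|$ and $s_2=s'=s_k$, and use the crack condition and \eqref{slope}. This gives, at every active step,
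\begin{equation}\label{almostopen}
0\le s_k-|[u_k]|\le s_kQ_k/c_*\le s_k/2\qquad\text{on }J .
\end{equation}

Let $k_1<\dots<k_N$ be the active steps. For $2\le i\le N$ we define on $J$
\[
\phi_i:=|\sigma_{k_i}|-|\sigma_{k_{i-1}}| .
\]
For $f\in L^1(J)$ and $R>0$, let $|f|_R$ be the supremum of $\sum_P\int_P|f-(f)_P|\de x$ over all finite families of non-overlapping intervals $P\subset J$ of length at most $R$. This is a seminorm, with $|f|_R\le2\|f\|_{L^1}$ and $|f|_R\le R|Df|(\mathring J)$. Hence $|f|_R\to0$ as $R\to0$, uniformly on compact subsets of $L^1(J)$.

\begin{lemma}\label{lem:grad}
We have $\sum_i\|\phi_i'\|_{L^\infty(J)}\le C$ and $\sum_i|\phi_i'|_R\le\omega(R)$. In case {\rm(D)} we also have $\sum_i|D\phi_i'|(\mathring J)\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, $\sum_i\|\phi_i\|_\infty\le C$, and the sign $\varsigma_i$ of $\sigma_{k_i}$ on $J$ changes at most $C$ times. We have $\phi_i'=2\gamma(U_i-V_i)$, where
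\[
U_i:=\varsigma_iu_{k_i}-\varsigma_{i-1}u_{k_{i-1}},\qquad V_i:=\varsigma_iw(t_{k_i})-\varsigma_{i-1}w(t_{k_{i-1}}).
\]
Write $j=k_{i-1}$ and $k=k_i$. No point of $J$ grows strictly between these steps. We claim that on $J$
\[
\bigl||[u_k]|-|[u_j]|\bigr|\le s_k-s_j+\frac{s_j}{c_*}\bigl(|\phi_i|+\kappa_k-\kappa_j\bigr).
\]
At points that do not grow at step $k$, this follows from (R3) and the crack condition. At the other points $|[u_k]|=s_k$ and $Q_j=\phi_i+\kappa_k-\kappa_j$, and we use \eqref{almostopen} at step $j$.

In $\mathring J$ we have $DU_i=\frac12\phi_i\Lu+\sum_x(|[u_k](x)|-|[u_j](x)|)\delta_x$. The claim and Lemma~\ref{lem:var} therefore give $\sum_i|DU_i|(\mathring J)\le C$.

Except for at most $C$ indices, $\pm V_i$ is the increment of $w$ over $[t_j,t_k]$. Hence $\sum_i\|V_i\|_\infty\le C$, and $\sum_i|DV_i|(\mathring J)\le C$ in case (D). Moreover, by dominated convergence and the compactness of $w([0,T])$ in $L^1$,
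\[
\sum_i|V_i|_R\le\int_0^T|\dot w(t)|_R\de t+C\sup_t|w(t)|_R\le\omega(R).
\]
Since $\|\phi_i'\|_\infty\le2\|\phi_i\|_\infty/\rho+\osc_J\phi_i'$, all assertions follow.
\end{proof}

\subsection{Competition between neighbouring cracks}

The next lemma says that a growing crack gains an advantage over its neighbours.

\begin{lemma}\label{lem:transfer}
Let $x\in J$ grow at an active step $k$. Let $y\in J\setminus\{x\}$ and $d:=|x-y|$. Then
\begin{enumerate}
\item $Q_k(y)\ge\frac16\Delta_k\kappa(x)-\gamma d\,\Delta_ks(x)$;
\item $Q_k(y)\ge(1-\e)^2\Delta_k\kappa(x)-\omega(d)\,\Delta_ks(x)$;
\item $s_k(y)\le2s_{k-1}(x)+\omega(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\sigma_k>0$ on $J$. Write $s:=s_{k-1}(x)$, $\delta:=\Delta_ks(x)$, $s':=s_k(y)$, $j:=[u_k](y)\geq0$, and $e:=s'-j$. We transfer the new opening $\delta$ from $x$ to $y$ in \eqref{master}, using the memory that equals $s_{k-1}$ at $x$ and $s_k$ elsewhere. By \eqref{slope},
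\begin{equation}\label{transfer}
\frac1\delta\int_0^\delta\bigl(\kappa((j+r)\vee s')-\kappa(s+r)\bigr)\de r\le\sigma_k(x)-\sigma_k(y)+\gamma d\delta .
\end{equation}
The right-hand side is at most $Cd$, and $\kappa$ is strictly increasing on $[0,2a_*]$. So $j\le s+\omega(d)$, and (iii) follows from \eqref{almostopen}.

Since $Q_k(x)=0$, we have
\begin{equation}\label{Qy}
Q_k(y)=\sigma_k(x)-\sigma_k(y)+\kappa(s+\delta)-\kappa(s').
\end{equation}
Inserting \eqref{transfer} and using Fubini's theorem, we get
\begin{equation}\label{transfer2}
Q_k(y)\ge\frac1\delta\int_0^\delta\bigl(r\,\kappa'(s+r)+(\delta-e-r)_+\,\kappa'(s'+r)\bigr)\de r-\gamma d\delta .
\end{equation}
The first term of the integrand contributes at least $\frac12\int_{\delta/2}^\delta\kappa'(s+r)\de r$. By \eqref{astar1} this is at least $\frac16\Delta_k\kappa(x)$, which proves (i).

For (ii) we may assume $Q_k(y)<\Delta_k\kappa(x)$. Then $e\le\e\delta$, by \eqref{almostopen} and \eqref{astar2}. Moreover \eqref{Qy} gives $\kappa(s)\le\kappa(s')+Ld$, so $s\le s'+\omega(d)$. By \eqref{astar1} and the uniform continuity of $\kappa'$,
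\[
\kappa'(s'+r)\ge(1-\e)\kappa'(s+r)-\omega(d).
\]
Since $r+(\delta-e-r)_+\ge(1-\e)\delta$, assertion (ii) follows from \eqref{transfer2}.
\end{proof}

This advantage can be reversed only by a change in the shape of the stress. For a finite subset $X$ of an interval $B$ and a step $m$, we set
\[
W_m(X,B):=\sum_{(j,k)}\osc_B\bigl(|\sigma_k|-|\sigma_j|\bigr).
\]
The sum runs over the pairs $j<k$ that are consecutive among the steps, up to $m$, at which some point of $X$ grows.

\begin{lemma}\label{lem:block}
Let $X\ne\emptyset$, $\alpha\in(0,1]$ and $\eta\ge0$. Assume that $Q_k(y)\ge\alpha\Delta_k\kappa(x)-\eta\Delta_ks(x)$ whenever $x\in X$ grows at a step $k\le m$ and $y\in X\setminus\{x\}$. Then
\[
\sum_{x\in X}\bigl(\alpha\kappa_m(x)-\eta s_m(x)\bigr)\le\max_X\kappa_m+W_m(X,B).
\]
\end{lemma}

\begin{proof}
We consider only the steps $k\le m$ at which some point of $X$ grows; if there are none, there is nothing to prove. Let $G_k:=\min_X(\ell-|\sigma_k|-\kappa_{k-1})=\min_X(Q_k+\Delta_k\kappa)\ge0$. Then
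\[
G_k\ge\sum_{x\in X}\bigl(\alpha\Delta_k\kappa(x)-\eta\Delta_ks(x)\bigr).
\]
Indeed, if only one point grows, this follows directly from the assumption. If several points grow, then by \eqref{kkt} and the assumption all terms of the sum are nonpositive.

Let $z\in X$ grow at the last of these steps. At the first step, $G_k\le\ell-|\sigma_k(z)|$. If $j<k$ are consecutive steps and $y\in X$ grows at step $j$, then $\kappa_{k-1}(y)=\ell-|\sigma_j(y)|$. Hence
\[
G_k\le|\sigma_j(y)|-|\sigma_k(y)|\le|\sigma_j(z)|-|\sigma_k(z)|+\osc_B(|\sigma_k|-|\sigma_j|).
\]
Summing, and using \eqref{kkt} at $z$, we get $\sum_kG_k\le\kappa_m(z)+W_m(X,B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}{\rm(i)} in the cases {\rm(C)} and {\rm(D)}]
We may assume $a\le a_*/2$. Suppose that $\hat s(x),\hat s(y)\ge a$ and that $d:=|x-y|>0$ is small in terms of $a$. Choose $J$ containing both points, and let $a_1$ and $k$ be given by Lemma~\ref{lem:shield}.

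The step $k$ is active. Since $s_k(x)\ge a_1$, we have $\Delta_k\kappa(x)\ge c(a_1)\Delta_ks(x)>0$. By Lemma~\ref{lem:transfer}(i), $Q_k(y)>0$, so $y$ does not grow. By Lemma~\ref{lem:transfer}(iii),
\[
s_{k-1}(x)<a_1\le s_{k-1}(y)\le4s_{k-1}(x).
\]
Hence $\kappa_{k-1}(y)/20\le\kappa_{k-1}(x)\le\kappa_{k-1}(y)$, by \eqref{astar1}.

We apply Lemma~\ref{lem:block} to $X=\{x,y\}$, with $B$ the segment between the two points and $m=k-1$. Its assumption holds with $\alpha=(1-\e)^2$ and $\eta=\omega(d)$, by Lemma~\ref{lem:transfer}(ii). By Lemma~\ref{lem:grad}, $W_m(X,B)\le Cd$. Therefore
\[
\Bigl(\frac{21}{20}(1-\e)^2-1\Bigr)\kappa(a_1)\le\omega(d).
\]
The left-hand side is positive, so $d$ is bounded below.
\end{proof}

\subsection{The total memory of small cracks}

Applied separately to each short interval, the bound $W_m(X,B)\le C|B|$ is too weak to give Proposition~\ref{prop:key}(ii). We need to estimate many intervals together.

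Let $X$ be a finite subset of $\{x\in J:\hat s(x)\le a_*/2\}$, and write $W(B):=W_n(X\cap B,B)$. For $r>0$ and an interval $P\subset J$ we set
\[
e(P):=\sum_{i=2}^N\ \sup_{I\subset P}\ \frac{r}{r\vee|I|}\,\biggl|\int_I\bigl(\phi_i'-(\phi_i')_P\bigr)\de x\biggr| ,
\]
where the supremum is over intervals. Each supremum is at most $\int_P|\phi_i'-(\phi_i')_P|\de x$, and also at most $r|D\phi_i'|(\mathring P)$. By Lemma~\ref{lem:grad}, for non-overlapping intervals of length at most $R$,
\begin{equation}\label{esum}
\sum_Pe(P)\le\omega(R),\qquad\text{and in case (D)}\qquad\sum_Pe(P)\le Cr .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $B_1,\dots,B_{2^q}\subset J$ be intervals of length $r$, ordered from left to right and separated by gaps of length at least $\Lambda r$, with $\Lambda\ge1$. Bisect this list repeatedly, and let $\mathcal T$ be the binary tree formed by the convex hulls of the resulting groups. Then
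\[
\sum_lW(B_l)\le Cr+3\sum_{P\in\mathcal T}e(P)+\frac q\Lambda\sum_l\sum_{x\in X\cap B_l}\hat\kappa(x),
\]
with $C$ independent of $q$, $\Lambda$, $r$ and $X$.
\end{lemma}

\begin{proof}
For $P\in\mathcal T$, let $X_P$ be the union of the sets $X\cap B_l$ with $B_l\subset P$. Let $m^P_i$ be the mean of $|\sigma_{k_i}|'$ on $P$. We say that $P$ is \emph{hit} at $i$ if a point of $X_P$ grows at step $k_i$. For a sequence $\xi=(\xi_i)_{i=1}^N$ let $\Var\xi:=\sum_i|\xi_i-\xi_{i-1}|$. We construct recursively sequences $\xi^P$ such that
\begin{equation}\label{hit}
\xi^P_i=m^P_i\qquad\text{whenever $P$ is hit at $i$,}
\end{equation}
and such that the left and right children $P^-,P^+$ of $P$ satisfy
\begin{equation}\label{recursion}
r\Var\xi^{P^-}+r\Var\xi^{P^+}\le r\Var\xi^P+3e(P)+\frac1\Lambda\sum_{X_P}\hat\kappa .
\end{equation}
At the root we take $\xi^P:=m^P$, so that $\Var\xi^P\le C$ by Lemma~\ref{lem:grad}.

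Suppose that $\xi^P$ is given, and notice that $r\Var(m^{P^\pm}-m^P)\le e(P)$. If one of the sets $X_{P^\pm}$ is empty, we assign the zero sequence to that child, and $\xi^P+m^{P'}-m^P$ to the other child $P'$. Otherwise we let $Y_i:=|\sigma_{k_i}|+\kappa_{k_i}$ and
\[
\theta_i:=m^P_i-\min_{x\in X_{P^-}}\max_{y\in X_{P^+}}\frac{Y_i(y)-Y_i(x)}{y-x}.
\]
By \eqref{kkt}, growing points maximize $Y_i$. So $\theta_i\ge m^P_i$ if $P^-$ is hit at $i$, and $\theta_i\le m^P_i$ if $P^+$ is hit at $i$. Therefore \eqref{hit} holds for
\[
\xi^{P^-}:=(\xi^P\wedge\theta)+m^{P^-}-m^P,\qquad\xi^{P^+}:=(\xi^P\vee\theta)+m^{P^+}-m^P .
\]
From $i-1$ to $i$, each difference quotient changes by $(\phi_i')_{[x,y]}$, up to an error of at most $\sum_{X_P}(\kappa_{k_i}-\kappa_{k_{i-1}})/(y-x)$. Since $y-x\ge\Lambda r\geq r$, it follows that
\[
r\Var\theta\le e(P)+\frac1\Lambda\sum_{X_P}\hat\kappa .
\]
The map $(\xi,\theta)\mapsto(\xi\wedge\theta,\xi\vee\theta)$ does not increase $\ell^1$ distances in $\R^2$. Hence $\Var(\xi^P\wedge\theta)+\Var(\xi^P\vee\theta)\le\Var\xi^P+\Var\theta$, and \eqref{recursion} follows.

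Finally, let $B$ be a leaf. Points of $X$ grow only at active steps. If $B$ is hit at $i$ and next at $i'$, then by \eqref{hit}
\[
\osc_B\bigl(|\sigma_{k_{i'}}|-|\sigma_{k_i}|\bigr)\le r|\xi^B_{i'}-\xi^B_i|+\sum_{l=i+1}^{i'}\sup_{I\subset B}\biggl|\int_I\bigl(\phi_l'-(\phi_l')_B\bigr)\de x\biggr| .
\]
Thus $W(B)\le r\Var\xi^B+e(B)$. We conclude by summing \eqref{recursion} over the $q$ generations of internal nodes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}{\rm(ii)} in the cases {\rm(C)} and {\rm(D)}]
Let $a\le a_*/2$, and let $X$ be a finite subset of $J\cap\{\hat s<a\}$. Let $q\ge1$ be an integer, and let $R>0$ be such that $\rho/R$ is an integer. Set
\[
\Lambda:=12q,\qquad r:=\frac{R}{2^q(\Lambda+1)} .
\]
We partition $J$ into $\rho/r$ cells $B$ of length $r$. By Lemma~\ref{lem:transfer}(i), Lemma~\ref{lem:block} applies in each cell with $\alpha=\frac16$ and $\eta=\gamma r$. Summing over the cells and using $\sum\hat s\le C$, we get
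\begin{equation}\label{sumcells}
\frac16\sum_X\hat\kappa\le Cr+\frac\rho r\,\kappa(a)+\sum_BW(B).
\end{equation}

Divide $J$ into windows of length $R$. In each window, group the cells according to their index modulo $\Lambda+1$. This gives $\rho/(2^qr)$ families, and Lemma~\ref{lem:tree} applies to each of them. Nodes of the same generation and the same residue class do not overlap. So all the nodes can be sorted into $(q+1)(\Lambda+1)$ collections to which \eqref{esum} applies. Hence
\[
\sum_BW(B)\le C2^{-q}+Cq^2\omega(R)+\frac1{12}\sum_X\hat\kappa .
\]
We insert this into \eqref{sumcells} and absorb the last term. Then we take the supremum over $X$ and cover $[0,1]$ by finitely many intervals $J$. The result is
\begin{equation}\label{final}
\sum_{\{\hat s<a\}}\hat\kappa\le C\Bigl(\frac{q\,2^q}{R}\,\kappa(a)+2^{-q}+q^2\omega(R)\Bigr).
\end{equation}
In case (D), $\omega(R)$ can be replaced by $r$.

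In case (C) we have $\hat s\le C\hat\kappa$ on $\{\hat s<a\}$. The right-hand side of \eqref{final} becomes arbitrarily small if we choose first $q$ large, then $R$ small, and then $a$ small.

In case (D) we take $R=\rho$ and $2^q$ comparable to $\kappa(a)^{-1/2}$. For small $a$, \eqref{final} gives $\sum_{\{\hat s<a\}}\hat\kappa\le Ca^{(p-1)/2}|\log a|$. On $\{a/2\le\hat s<a\}$ we have $\hat s\le Ca^{2-p}\hat\kappa$. Summing over dyadic ranges and using $p<3$, we conclude that
\[
\sum_{\{\hat s<a\}}\hat s\le Ca^{(3-p)/2}|\log a| .\qedhere
\]
\end{proof}

\frenchspacing
\end{document}
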